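\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\title{Every projective Schur algebra is Brauer equivalent to a product of cyclic algebras and is a matrix algebra over an abelian crossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aljadeff and del R\'{\i}o showed that the Brauer class of a projective Schur algebra contains a radical abelian algebra. We show, over any field, that it contains a tensor product of symbol algebras and of cyclic algebras built on subfields of cyclotomic extensions. We also show that the algebra itself is isomorphic to a matrix algebra over an abelian crossed product. In general this crossed product can be chosen neither radical nor a tensor product of cyclic algebras. Finally we construct, in every characteristic, a field whose projective Schur group is not an algebraic relative Brauer group. This answers a question of Aljadeff, Sonn and Wadsworth.
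\end{abstract}

\section{Introduction}

The projective analogue of the Brauer--Witt Theorem was conjectured by Aljadeff and Sonn \cite{AS2}. It was proved in \cite{AS3} in positive characteristic and in \cite{AdR} in characteristic zero.

\medskip
\noindent{\bf Theorem} (Aljadeff--del R\'{\i}o). The Brauer class of a projective Schur algebra contains a radical abelian algebra.
\medskip

Let us recall the terminology. A central simple $K$-algebra $A$ is \emph{projective Schur} \cite{LO} if it is spanned over $K$ by a group of units $\Gamma$ such that $G=\Gamma/(\Gamma\cap K^\times)$ is finite. Thus $A$ is a quotient of a twisted group algebra $K^tG$. The classes of these algebras form the subgroup $PS(K)$ of $Br(K)$. For a field extension $L/K$, let $Rad_K(L)$ be the group of elements of $L^\times$ having a positive power in $K$. The extension is \emph{radical} if it is generated by this group. A \emph{radical algebra} is a crossed product $(L/K,\alpha)$ with $L/K$ radical and with cocycle values in $Rad_K(L)$. It is \emph{radical abelian} if, moreover, $L/K$ is abelian.

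The theorem leaves open which cocycles are really needed, and what can be said about $A$ up to isomorphism. In this paper we address both questions.

By a \emph{character of $K$} we mean a continuous homomorphism $\chi$ from the absolute Galois group of $K$ to $\Q/\Z$. It defines a cyclic extension $K(\chi)/K$ and, for $a\in K^\times$, a cyclic algebra $(\chi,a)$. We use the same symbol for the Brauer class, and we write $Br(K)$ additively. We call $\chi$ \emph{cyclotomic} if $K(\chi)$ lies in the maximal cyclotomic extension $K_{cyc}$. We call it \emph{Kummer} if $K$ contains a root of unity of the same order as $\chi$. The algebras $(\chi,a)$ with $\chi$ Kummer are the symbol algebras.

\begin{theorem}\label{Cyc}
Every projective Schur algebra $A$ over a field $K$ is Brauer equivalent to a tensor product of symbol algebras and of cyclic algebras $(\chi,a)$ with $\chi$ cyclotomic. More precisely, if $A$ is a quotient of $K^tG$ and $G/G'$ is generated by $r$ elements, then
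$$[A]=(\xi_0,a_0)+(\xi_1,a_1)+\dots+(\xi_r,a_r),$$
where $a_i\in K^\times$ and each $\xi_i$ is the sum of a cyclotomic character and a Kummer character.
\end{theorem}

The fields $K(\xi_i)$ lie in a common finite radical abelian extension $L/K$. Inflating to $L$ we recover the theorem of Aljadeff and del R\'{\i}o, now with a cocycle which is \emph{symmetric and takes its values in $K^\times$}. Conversely, such a cocycle always defines a radical abelian algebra. Using the Merkurjev--Suslin theorem for part (b), we obtain an explicit description of $PS(K)$. Let $G_{rad,ab}$ be the Galois group of the maximal radical abelian extension of $K$.

\begin{corollary}\label{Cor}
For every field $K$ the following hold.
\begin{enumerate}
\item[(a)] $PS(K)$ is the image of the map ${\rm Hom}(G_{rad,ab},\Q/\Z)\otimes K^\times\to Br(K)$ given by $\chi\otimes a\mapsto(\chi,a)$.
\item[(b)] $PS(K)$ is generated by the classes $(\chi,a)$ with $\chi$ cyclotomic, together with the $n$-torsion subgroups of $Br(K)$ for those $n$ such that $K$ contains a primitive $n$-th root of unity.
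\end{enumerate}
\end{corollary}

In positive characteristic, where $K_{cyc}/K$ is procyclic, this description can also be deduced from the exponent reduction theorem of \cite{AS3} and the Merkurjev--Suslin theorem. The corresponding statement for the ordinary Schur group is false: that group need not be generated by cyclic cyclotomic algebras (see \cite{HOR}).

We turn to the second question. Aljadeff and Sonn proved that a projective Schur \emph{division} algebra is an abelian crossed product \cite{AS1}, and that an arbitrary projective Schur algebra has an abelian splitting field \cite{AS2}. The next theorem contains both statements.

\begin{theorem}\label{Cross}
Every projective Schur algebra $A$ over a field $K$ is split by an abelian extension of $K$ whose degree divides $\deg A$. Equivalently, $A$ is isomorphic to a matrix algebra over an abelian crossed product. If $K$ has positive characteristic, then $A$ is isomorphic to a matrix algebra over a radical abelian algebra.
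\end{theorem}

This is not a property of the Brauer class alone. Indeed $PS(\Q((t)))=Br(\Q((t)))$, and this group contains the noncrossed products of Brussel \cite{Bru}. Moreover, Brauer equivalence cannot be replaced by isomorphism up to matrices, either in the theorem of Aljadeff and del R\'{\i}o or in Theorem~\ref{Cyc} (Examples~\ref{Ex1} and~\ref{Ex2}). In characteristic zero we do not know whether the splitting field of Theorem~\ref{Cross} can always be found inside a radical extension.

Aljadeff, Sonn and Wadsworth \cite{ASW} asked whether $PS(K)$ is always an algebraic relative Brauer group, that is, of the form $Br(L/K)$ with $L/K$ algebraic. They proved that it is when $K$ is an equicharacteristic Henselian field with local or global residue field. In general the answer is negative.

\begin{theorem}\label{Rel}
In every characteristic there are a field $K$ and classes $\beta\in PS(K)$ and $\alpha\in Br(K)\setminus PS(K)$ such that every algebraic extension of $K$ which splits $\beta$ also splits $\alpha$. In particular, $PS(K)$ is not an algebraic relative Brauer group.
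\end{theorem}

The proof in \cite{AdR} uses induction from supersolvable subgroups, followed by corestriction. We proceed differently. In Section~2 we obtain $A$, up to matrices, by specializing an Azumaya algebra over a Laurent polynomial ring whose coefficient field is a number field or a finite field. Theorem~\ref{Cyc} follows by computing the class of this algebra. Theorem~\ref{Cross} becomes a statement on splitting fields of characters of finite groups (Proposition~\ref{Split}), which is proved in Section~3. The examples and the proof of Theorem~\ref{Rel} are in Section~4.

\section{Laurent polynomial rings}

In this section we prove Theorem~\ref{Cyc}. We begin with three standard lemmas. The first is the usual Clifford reduction (compare \cite[Lemma 2.1]{AdR}).

\begin{lemma}\label{Cliff}
Let the central simple $K$-algebra $A$ be spanned by a group of units $\Gamma$. Let $e\ne0$ be an idempotent whose distinct $\Gamma$-conjugates $e_1,\dots,e_m$ are pairwise orthogonal, and let $\Gamma_e$ be its stabilizer. Then $A\simeq M_m(eAe)$, and $eAe$ is spanned by $e\Gamma_e$.
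\end{lemma}

\begin{proof}
The idempotent $\sum e_i$ is central, so it equals $1$. As the $e_i$ are conjugate, $A\simeq M_m(eAe)$. Finally, $ege=0$ for $g\in\Gamma\setminus\Gamma_e$.
\end{proof}

\begin{lemma}\label{Fin}
Let $N$ be a finite group and $B$ a simple component of $\Q N$, with centre $E\subseteq\Q_{cyc}$. Let $h\in\Aut(N)$ preserve $B$ and act trivially on $E$. Then $h$ acts on $B\otimes_E\Q_{cyc}$ as conjugation by an element of finite order.
\end{lemma}

\begin{proof}
By Brauer's splitting theorem, $B\otimes_E\Q_{cyc}$ is a matrix algebra over $\Q_{cyc}$. The character of the resulting representation of $N$ is $h$-invariant, so it extends to $N\rtimes\GEN{h}$. By Brauer's theorem again, the extension is realizable over $\Q_{cyc}$. The image of $h$ is the required element.
\end{proof}

For a number field or a finite field $k$, let $k_{rad}$ be the field obtained by adjoining all roots of all elements of $k^\times$. It contains $k_{cyc}$. The next lemma is a form of Schinzel's theorem on abelian binomials \cite{Sch}.

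\begin{lemma}\label{Bin}
A character $\chi$ of $k$ with $k(\chi)\subseteq k_{rad}$ is the sum of a cyclotomic character and a Kummer character.
\end{lemma}

\begin{proof}
If $k$ is finite then $\chi$ is cyclotomic, so let $k$ be a number field. Identify $\Q/\Z$ with the group $\mu$ of all roots of unity. By Kummer theory, the restriction of $\chi$ to $k_{cyc}$ is $\sigma\mapsto\sigma(y)/y$, where $y^m\in k^\times$ for some $m\ge1$. The field $k_{cyc}(y)=k_{cyc}\,k(\chi)$ is abelian over $k$.

Let $\tau$ be an element of its Galois group which raises the $m$-th roots of unity to the power $j$. If $\sigma$ is any other element and $\sigma(y)=\zeta y$, then $\sigma\tau(y)=\tau\sigma(y)=\zeta^j\tau(y)$. Hence $\tau(y)/y^j\in k$, and so $y^{j-1}\in\mu k^\times$. The greatest common divisor of $m$ and all these integers $j-1$ is the number $w$ of $m$-th roots of unity in $k$. Therefore $y\in\mu\sqrt[w]{a}$ for some $a\in k^\times$, and $\chi$ agrees over $k_{cyc}$ with the Kummer character attached to $\sqrt[w]{a}$.
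\end{proof}

We now attach a graded ring to a projective Schur algebra $A$. Let $A$ be spanned by $\Gamma_0$, with $G=\Gamma_0/(\Gamma_0\cap K^\times)$ finite and $G/G'$ generated by the images of $g_1,\dots,g_r\in\Gamma_0$. By a theorem of Schur, $\Gamma_0'$ is finite. The group $\Gamma_1=\GEN{\Gamma_0',g_1,\dots,g_r}$ maps onto $G$, so it spans $A$. Let $N$ be the preimage in $\Gamma_1$ of the torsion subgroup of $\Gamma_1/\Gamma_0'$. Then $N$ is finite and $\Gamma_1/N\simeq\Z^s$ with $s\le r$.

Let $P$ be the prime field and $P[N]$ the $P$-span of $N$ in $A$. The radical of $P[N]$ is normalized by $\Gamma_1$, so it generates a nilpotent ideal of $A$ and is zero. Choose a primitive central idempotent $e$ of $P[N]$ and let $\Gamma$ be its stabilizer in $\Gamma_1$. Put
$$A_0=eAe,\qquad B=eP[N],\qquad E=Z(B),\qquad k=E^{\Gamma},\qquad \Lambda=\Gamma/N\simeq\Z^s .$$
By Lemma~\ref{Cliff}, $A$ is a matrix algebra over $A_0$, and $A_0$ is spanned by $e\Gamma$. The algebra $B$ is a simple quotient of the group algebra $PN$. Thus $E$ is a finite field or an abelian number field.

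For $g\in\Gamma$ put $\tilde g=eg\otimes gN\in A_0\otimes_PP\Lambda$, and define
$$R=\bigoplus_{gN\in\Lambda}B\tilde g .$$
This is a $\Lambda$-graded ring, and its centre $Z$ is a graded subring with degree zero part $k$. Since $B$ is simple, the non-zero homogeneous elements of $Z$ are units. Their degrees form a subgroup $\Lambda_Z$ of $\Lambda$, which has finite index because $\tilde g\in Z$ for $g\in\Gamma\cap K^\times$. Hence
$$Z=k[t_1^{\pm1},\dots,t_s^{\pm1}]$$
is a Laurent polynomial ring in homogeneous elements $t_i$. The augmentation of $P\Lambda$ gives a homomorphism $R\to A_0$ whose image spans $A_0$. It therefore maps $Z$ into $K$.

The following analysis of $R$ is of a kind familiar in the theory of graded and tame division algebras (see \cite{TW}).

\begin{proposition}\label{Gen}
There is an isomorphism of $Z\otimes_kE$-algebras
$$R\otimes_kE\simeq M_{[E:k]}(B\otimes_EC),$$
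where $C$ is the centralizer of $B$ in $R$. The algebra $C$ is a tensor product, over $ZE\simeq Z\otimes_kE$, of symbol algebras with homogeneous generators $v_i,v_i'$ and relations
$$v_i^{d_i}=c_ix_i,\qquad (v_i')^{d_i}=c_i'x_i',\qquad v_iv_i'=\zeta_iv_i'v_i .$$
Here $c_i,c_i'\in E^\times$, the elements $x_i,x_i'$ are monomials in $t_1^{\pm1},\dots,t_s^{\pm1}$, and $\zeta_i$ is a primitive $d_i$-th root of unity which lies in $k$. Moreover $R$ is an Azumaya $Z$-algebra, $A_0\simeq R\otimes_ZK$, and
$$\deg A_0=[E:k]\cdot\deg B\cdot\textstyle\prod_id_i .$$
\end{proposition}

\begin{proof}
Let $\Lambda_0$ be the kernel of the surjection $\Lambda\to\Gal(E/k)$, and let $R'$ be the sum of the components of $R$ with degree in $\Lambda_0$. The units $\tilde g$ permute transitively the primitive idempotents of $E\otimes_kE\subseteq R\otimes_kE$. The corner of $R\otimes_kE$ at the idempotent belonging to the multiplication map is $R'$. So $R\otimes_kE\simeq M_{[E:k]}(R')$, and the centre of $R'$ is $ZE\simeq Z\otimes_kE$.

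For $\lambda=gN\in\Lambda_0$, the element $\tilde g$ acts on $B$ as conjugation by some $b\in B^\times$. Put $v_\lambda=b^{-1}\tilde g$. Then $C=\bigoplus_{\lambda\in\Lambda_0}Ev_\lambda$ and $R'=B\otimes_EC$. The commutator $[v_\lambda,v_{\lambda'}]\in E^\times$ depends only on $Ev_\lambda$ and $Ev_{\lambda'}$. Conjugation by $\Gamma$ preserves each $Ev_\lambda$, so this commutator lies in $k^\times$. Since the centre of $C$ is $ZE$, we obtain a nondegenerate alternating pairing on the finite group $\Lambda_0/\Lambda_Z$, with values in $k^\times$. A symplectic basis for it gives the stated presentation of $C$.

In particular $R\otimes_kE$ is Azumaya over $Z\otimes_kE$, so $R$ is Azumaya over $Z$. Thus $R\otimes_ZK$ is simple, and its surjection onto $A_0$ is an isomorphism. The formula for the degree follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Cyc}]
We claim that $c_i$ and $c_i'$ are $d_i$-th powers in $k_{rad}$. If $k$ is finite, then $k_{rad}$ is algebraically closed. So let $k$ be a number field, and let $v=b^{-1}\tilde g$ be one of the generators, with $v^d=cx$. Note that $b$ commutes with $\tilde g$. By Lemma~\ref{Fin} we have $b=\gamma u$ in $B\otimes_E\Q_{cyc}$, with $\gamma\in\Q_{cyc}^\times$ and $u$ of finite order. Choose a multiple $m$ of $d$ such that $u^m=1$ and $g^m\in K^\times$. Then $\tilde g^m$ is an element of $Z$ of the same degree as $x^{m/d}$, so $\tilde g^m=ax^{m/d}$ with $a\in k^\times$. Computing $v^m$ in two ways gives $(c\gamma^d)^{m/d}=a$. Hence a $d$-th root of $c\gamma^d$ is an $m$-th root of $a$, and the claim follows.

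Let $T$ be the tensor product of the symbol algebras over $Z$ given by the relations of Proposition~\ref{Gen} with all $c_i,c_i'$ replaced by $1$. These are defined over $Z$ because $\zeta_i\in k$. By the claim, $C\otimes_Ek_{rad}\simeq T\otimes_kk_{rad}$. Also $k_{rad}$ splits $B$, by the theorems of Brauer and Wedderburn. Therefore $[R]-[T]\in Br(Z)$ is split by $Z\otimes_kF$ for some finite Galois extension $F/k$ inside $k_{rad}$.

Put $Q=\Gal(F/k)$. The ring $Z\otimes_kF$ has trivial Picard group, so $[R]-[T]$ is the class of a crossed product \cite[Chapter IV]{DI}. The unit group of this ring is the $Q$-module $F^\times\times\GEN{t_1,\dots,t_s}$, whose second cohomology group is
$$H^2(Q,F^\times)\oplus H^2(Q,\Z)^s=Br(F/k)\oplus{\rm Hom}(Q,\Q/\Z)^s .$$
Consequently
$$[R]=\alpha_0+\sum_{j=1}^s(\chi_j,t_j)+[T],$$
with $\alpha_0\in Br(k)$ and $k(\chi_j)\subseteq k_{rad}$.

By Lemma~\ref{Bin}, each $\chi_j$ is the sum of a cyclotomic character and a Kummer character. By class field theory, every Brauer class of a number field is split by a cyclic subextension of a cyclotomic extension. So $\alpha_0=(\chi_0,a_0)$ with $\chi_0$ cyclotomic; if $k$ is finite then $\alpha_0=0$.

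Now apply $Z\to K$, and let $a_j$ be the image of $t_j$. Cyclotomic and Kummer characters of $k$ restrict to characters of $K$ of the same kind. Each factor of $T$ becomes a class $(\kappa,x')$, with $\kappa$ Kummer and $x'$ a monomial in $a_1^{\pm1},\dots,a_s^{\pm1}$. Expanding these classes in the second argument and collecting the terms in each $a_j$, we get $[A]=[A_0]=\sum_{j=0}^s(\xi_j,a_j)$, with the $\xi_j$ as required. Since $s\le r$, the theorem follows.
\end{proof}

\section{Abelian splitting fields}

In this section we prove Theorem~\ref{Cross}. The main step is to split the algebra $B$ by a small extension of $E$ which is abelian over the subfield $k$.

\begin{proposition}\label{Split}
Let $N$ be a finite group and $B$ a simple component of $\Q N$ with centre $E$. Let $\Delta$ be a group of automorphisms of $N$ which preserve $B$, and let $k=E^\Delta$. Then there is an abelian extension $M/k$ such that $E\subseteq M$, $M$ splits $B$, and $[M:E]$ divides $\deg B$.
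\end{proposition}

We list the tools needed in the proof, apart from the Albert--Brauer--Hasse--Noether theorem. In the first two, $B$ and $E$ are as in the proposition.

\begin{enumerate}
\item (Benard--Schacher \cite{BS}.) If $B$ has index $m$, then $E$ contains a primitive $m$-th root of unity.
\item (Witt, Yamada; see \cite[Chapters 4 and 5]{Y}.) The local index of $B$ at a place over an odd prime $\ell$ divides $\ell-1$. At a dyadic or infinite place $v$, the field $E_v(\sqrt{-1})$ splits $B$.
\item (Grunwald--Wang \cite[Chapter X, Theorem 5]{AT}.) Let $S$ be a finite set of places of a number field $k$. For each $v\in S$ let $\phi_v$ be a character of $k_v$ killed by $f$, and assume that $2\phi_v=0$ if $v$ is dyadic. Then some character of $k$ killed by $f$ restricts to $\phi_v$ for all $v\in S$. (The special case gives no obstruction here, because its exceptional element is a square.)
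\end{enumerate}

If $\Gal(E/k)$ acted on $B$, then $B$ would descend to $k$, where every central simple algebra is cyclic. The next lemma achieves such a descent after enlarging both fields, and bounds the enlargement. We write $n_p$ for the $p$-part of an integer $n$.

\begin{lemma}\label{Desc}
Let $p$ be a prime, $E\subseteq\Q_{cyc}$ a number field containing the $p$-th roots of unity, and $B$ a central simple $E$-algebra. Let $H$ be a finite $p$-group of ring automorphisms of $B$ such that
\begin{quote}
$(*)$ each $h\in H$ which is trivial on $E$ acts on $B\otimes_E\Q_{cyc}$ as conjugation by an element of finite order.
\end{quote}
Then there are number fields $E^H\subseteq k'\subseteq E'\subseteq\Q_{cyc}$, with $E\subseteq E'$, and a central simple $k'$-algebra $B'$, such that $[B'\otimes_{k'}E']=[B\otimes_EE']$ and
$$\big([E':E]\cdot[k'\cap E:E^H]\cdot\deg B'\big)_p\le(\deg B)_p .$$
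\end{lemma}

\begin{proof}
We use induction on $\deg B$. If $H$ acts faithfully on $E$, then by Galois descent we may take $k'=E^H$, $E'=E$ and $B'=B^H$.

Otherwise, some central element of $H$ of order $p$ is trivial on $E$. It is conjugation by a unit $b\notin E$ with $b^p\in E$. Since it is central in $H$, we have $h(b)\in E^\times b$ for all $h\in H$. So $H$ preserves $E[b]$. We define an algebra $B_1$ of smaller degree, with centre $E_1$, and a subgroup $H_1$ of $H$ acting on it.

\emph{Case 1: $b^p$ is not a $p$-th power in $E$.} Then $E_1=E[b]$ is a field of degree $p$ over $E$. By $(*)$, $b=\gamma u$ with $\gamma\in\Q_{cyc}$ and $u$ of finite order. Thus $b^p$ is $\gamma^p$ times a root of unity, and we may embed $E_1$ in $\Q_{cyc}$ over $E$. Let $B_1$ be the centralizer of $E_1$ in $B$, and let $H_1=H$. Then $\deg B=[E_1:E]\deg B_1$.

\emph{Case 2: $b^p$ is a $p$-th power in $E$.} Then $E[b]$ is a product of at least two copies of $E$. The group $H$ permutes its primitive idempotents $\epsilon$, and $\deg B=\sum_\epsilon\deg\epsilon B\epsilon$. Grouping this sum into orbits, we find an $\epsilon$, with stabilizer $H_1$, such that $B_1=\epsilon B\epsilon$ satisfies $([H:H_1]\deg B_1)_p\le(\deg B)_p$. Here $E_1=E$.

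In both cases $[B_1]=[B\otimes_EE_1]$, and $B_1\otimes_{E_1}\Q_{cyc}$ is the corner of $B\otimes_E\Q_{cyc}$ at a primitive idempotent $\eta$ of $E[b]\otimes_E\Q_{cyc}$. An element of $H_1$ which is trivial on $E_1$ fixes $\eta$, so the element of finite order given by $(*)$ commutes with $\eta$. Hence $(*)$ holds for the image of $H_1$ in $\Aut(B_1)$.

Let $k',E',B'$ be given by the induction hypothesis, and put $k_1=E_1^{H_1}$. In Case~1 we have $k_1\cap E=E^H$, so
$$[k'\cap E:E^H]=[(k'\cap E)k_1:k_1]\quad\mbox{divides}\quad[k'\cap E_1:k_1].$$
In Case~2, $[k_1:E^H]$ divides $[H:H_1]$, so
$$[k'\cap E:E^H]\quad\mbox{divides}\quad[H:H_1]\,[k'\cap E_1:k_1].$$
In either case the inequality for $B_1$ implies the one for $B$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{Split}]
Let $p$ be a prime dividing the index of $B$, let $\beta$ be the $p$-primary part of $[B]$, and put $n=(\deg B)_p$. It suffices to find an abelian extension $M/k$ which contains $E$, splits $\beta$, and has $[M:E]$ dividing $n$. One then takes the compositum over all such $p$.

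For a finite abelian extension $F/k$, let $X(F)$ be the group of characters of $\Gal(F/k)$ of $p$-power order. For a place $v$ of $k$, a subscript $v$ denotes restriction of characters to $k_v$, or completion at a place over $v$. Thus $|X(F)|=[F:k]_p$ and $|X(F)_v|=[F_v:k_v]_p$.

Let $H$ be a Sylow $p$-subgroup of the image of $\Delta$ in $\Aut(B)$. Then $[E^H:k]$ is prime to $p$. By fact~1 and Lemma~\ref{Fin}, we may apply Lemma~\ref{Desc}, and we obtain $k'$, $E'$ and $B'$. Put
$$n'=(\deg B')_p,\qquad o=|X(k')\cap X(E)| .$$
Choose $\psi_1,\dots,\psi_j\in X(E')$ such that $X(E')/X(E)$ is the direct sum of the cyclic groups generated by their classes, of orders $f_1\ge\dots\ge f_j$. By allowing trivial summands we may assume that $j\ge2$. Lemma~\ref{Desc} says that $f_1\cdots f_j\,o\,n'\le n$. Therefore
\begin{equation}\label{budget}
f:=\frac{n}{f_2\cdots f_j}\ \ge\ f_1\,o\,n' .
\end{equation}
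Note that $f>1$, since $f=n$ if $f_1=1$.

We shall choose characters $\phi_1,\phi_2$ of $k$ with $f\phi_1=0$ and $f_2\phi_2=0$. We put $\xi_i=\psi_i+\phi_i$ for $i=1,2$, and let $M$ be the compositum of $E$ and the fields
$$k(\xi_1),\ k(\xi_2),\ k(\psi_3),\ \dots,\ k(\psi_j).$$
For any such choice, $M/k$ is abelian and $[M:E]$ divides $ff_2\cdots f_j=n$.

Since $\Delta$ acts on $B$ and induces $\Gal(E/k)$, the class $\beta$ has the same local index $m_v$ at all places of $E$ over a place $v$ of $k$. The field $M$ splits $\beta$ provided that
\begin{equation}\label{goal}
|X(M)_v|\ \ge\ m_v\,|X(E)_v|
\end{equation}
for each of the finitely many $v$ with $m_v>1$. We prescribe $\phi_{1,v}$ and $\phi_{2,v}$ at these places.

\emph{(i) $E'_v$ splits $\beta$.} Take $\phi_{1,v}=\phi_{2,v}=0$. Then $X(M)_v\supseteq X(E')_v$, and (\ref{goal}) holds.

\emph{(ii) $E'_v$ does not split $\beta$, and $v$ is dyadic or infinite.} By fact~2 we have $p=m_v=2$, and hence $X(E')_v=X(E)_v$. Let $\phi_{1,v}$ be the character of $k_v(\sqrt{-1})$, and let $\phi_{2,v}=0$. Since $\psi_{1,v}\in X(E)_v$, we have $\sqrt{-1}\in M_v$. So $M_v$ splits $\beta$ by fact~2.

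\emph{(iii) $E'_v$ does not split $\beta$, and $v$ lies over an odd prime $\ell$.} Fix a place of $E'$ over $v$, and let $m'>1$ be the local index of $\beta\otimes_EE'$ there. Local invariants are multiplied by the degree under field extension. Hence $m_v=m'[E'_v:E_v]_p$, and the local index of $B'$ has $p$-part $m'[E'_v:k'_v]_p$. The latter is at most $n'$, so
\begin{equation}\label{local}
m_v\,|X(E)_v|\ \le\ n'\,|X(k')_v| .
\end{equation}

By fact~2, $\ell\ne p$. Let $\zeta$ generate the group of $p$-power roots of unity in $k_v$, and let $p^c$ be its order. By local class field theory, evaluation at a uniformizer and at $\zeta$ identifies the group of characters of $k_v$ of $p$-power order with $\Q_p/\Z_p\oplus\Z/p^c$. The first summand consists of the unramified characters. Put $q=\min(f_2,p^c)$.

The group $U=X(k')_v/(X(k')\cap X(E))_v$ is a subquotient of $X(E')/X(E)$. It is generated by two elements, so $|U|\le f_1f_2$. It has a cyclic subgroup of index at most $p^c$, so $|U|\le f_1p^c$. Thus $|X(k')_v|\le o\,f_1q$. By (\ref{budget}) and (\ref{local}), it is now enough to arrange that
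$$|\GEN{\xi_{1,v},\xi_{2,v}}|\ \ge\ fq .$$

If $\psi_{2,v}(\zeta)$ has order at least $q$, take $\phi_{2,v}=0$. Otherwise take for $\phi_{2,v}$ a character of order $q$ whose value at $\zeta$ has order $q$. In both cases $\xi_{2,v}(\zeta)$ has order at least $q$. Let $\nu$ be an unramified character of order $f$. Then $|\GEN{\nu,\xi_{2,v}}|\ge fq$. Since $\nu=(\psi_{1,v}+\nu)-\psi_{1,v}$, one of $\psi_{1,v}$ and $\psi_{1,v}+\nu$ has order modulo $\GEN{\xi_{2,v}}$ at least that of $\nu$. So one of the choices $\phi_{1,v}=0$, $\phi_{1,v}=\nu$ gives the required inequality.

By fact~3 there are global characters $\phi_1,\phi_2$, killed by $f$ and $f_2$ respectively, with these local components. This completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Cross}]
We use the notation of Proposition~\ref{Gen}, and put $d=\prod d_i$. It is enough to treat $A_0$.

Assume first that $K$ has characteristic zero. Let $L$ be the subring of $R$ generated by $ZE$ and the elements $v_i$ (but not the $v_i'$). It is commutative and graded, and it is a free direct summand of the $Z$-module $R$, of rank $[E:k]d$. It is normalized by $\Gamma$ and centralized by $N$. So $\bar L=L\otimes_ZK$ is a commutative subalgebra of $A_0$ on which the abelian group $\Lambda$ acts. The fixed ring is $K$, because $e\Gamma$ spans $A_0$.

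The algebra $\bar L$ is \'etale, since it is obtained from $E\otimes_kK$ by adjoining roots of units. Let $F$ be one of its field factors. The stabilizer of $F$ in $\Lambda$ has fixed field $K$, for the sum of the translates of a fixed element is $\Lambda$-invariant. Also $\Lambda$ permutes the factors transitively. Hence $F/K$ is abelian, of degree dividing $[E:k]d$.

The map $L\to F$ makes each $c_ix_i$ a $d_i$-th power, so $F$ splits $C$. By Proposition~\ref{Gen},
$$[A_0\otimes_KF]=[B\otimes_EF].$$
Take $M$ as in Proposition~\ref{Split}, for the conjugation action of $\Gamma$ on $N$, and extend $E\to F$ to an embedding of $M$ in an algebraic closure of $F$. Then $FM$ splits $A_0$. It is abelian over $K$, because $M/k$ is abelian and $k\subseteq K$. Its degree over $K$ divides $[E:k]\,d\,\deg B=\deg A_0$. Thus $A_0$ is equivalent to an abelian crossed product whose degree divides $\deg A_0$, and so it is a matrix algebra over that crossed product.

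Now let $K$ have positive characteristic. Then $E$ is finite and $B=M_n(E)$. Every automorphism of $B$ is the composite of an inner automorphism and one which fixes the matrix units. So $R=M_n(R_1)$, where $R_1=\bigoplus_{\lambda\in\Lambda}Eu_\lambda$ for suitable homogeneous units $u_\lambda$. The group $\bigcup_\lambda E^\times u_\lambda$ is an extension of $\Z^s$ by the cyclic normal subgroup $E^\times$, so it is supersolvable. Its image spans $R_1\otimes_ZK$ and is finite modulo $K^\times$. By \cite[Theorem 3(b)]{AdR}, a central simple algebra spanned by such a group is a matrix algebra over a radical abelian algebra. Since $A_0\simeq M_n(R_1\otimes_ZK)$, we are done.
\end{proof}

\section{Counterexamples}

We first show that the crossed product in Theorem~\ref{Cross} cannot in general be taken radical, or a tensor product of cyclic algebras. We then prove Theorem~\ref{Rel}.

\begin{example}\label{Ex1}
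The group $N=PSL_2(8)$ has three irreducible characters of degree $9$. They are Galois conjugate, with field of values $E=\Q(\zeta_7+\zeta_7^{-1})$, and the field automorphism $\sigma$ of $N$ permutes them cyclically. Let $B$ be the corresponding component of $\Q N$. For $a\in\Q^\times$ put
$$A_a=B\oplus Bu\oplus Bu^2,\qquad ubu^{-1}=\sigma(b),\qquad u^3=a .$$
This is a central simple $\Q$-algebra of degree $27$. It is spanned by the group generated by $u$ and the image of $N$, so it is projective Schur. The class $[A_2]-[A_1]$ is that of the cyclic algebra $(E/\Q,\sigma,2)$, which is not split because $2$ is inert in $E$. So one of $A_1,A_2$ is not split.

On the other hand, a radical Galois extension $L/\Q$ of odd degree is trivial. Indeed $L$ is real, so the conjugates of any $x\in Rad_\Q(L)$ are among $\pm x$. Thus $x^2\in\Q$, and then $x\in\Q$. Hence one of $A_1,A_2$ is not a matrix algebra over a radical algebra.
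\end{example}

\begin{example}\label{Ex2}
Let $k=\Q(\sqrt{-3},\sqrt{-19})$ and $K=k((t_1))((t_2))$. Choose characters $\psi$ and $\chi$ of $k$, of orders $81$ and $9$, with $k(\psi)=k(\zeta_{243})$ and $k(\chi)=k(\zeta_{19})$. Write $k(3\chi)=k(\gamma)$ with $\gamma^3=c\in k$. The $K$-algebra
$$D=(\psi,ct_1^3)\otimes_K(\chi,t_2)$$
has standard generators $x,y$ with $x^{81}=ct_1^3$ and $y^9=t_2$. It is spanned by $\Gamma=\GEN{\zeta_{243},\zeta_{19},x,y}$, which is finite modulo $K^\times$.

The element $z=x^{27}(\gamma t_1)^{-1}$ satisfies $z^3=1$. Conjugation by an element of $\Gamma$ multiplies $z$ by a cube root of unity, and for $\zeta_{243}$ this root is primitive. So $\Gamma$ permutes the three primitive idempotents of $K[z]$ transitively. By Lemma~\ref{Cliff}, $D\simeq M_3(A)$ with $A$ projective Schur of degree $243$.

Suppose that $A$ is a matrix algebra over a tensor product of cyclic algebras $(\xi_i,x_i)$. Then the group $Y$ generated by the $\xi_i$ has order dividing $243$. Since $\zeta_9\notin k$, each $3\xi_i$ comes from a character of $k$. Modulo a divisible subgroup of $K^\times$, each $x_i$ is the product of some $a_i\in k^\times$ and a monomial in $t_1^{\pm1},t_2^{\pm1}$. We have
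$$\sum_i(3\xi_i,x_i)=3[A]=(3\psi,c)+(9\psi,t_1)+(3\chi,t_2).$$
By Witt's theorem, a class $\alpha+(\chi_1,t_1)+(\chi_2,t_2)$, with $\alpha,\chi_1,\chi_2$ defined over $k$, determines $\alpha,\chi_1,\chi_2$. Therefore $9\psi,3\chi\in3Y$, and
\begin{equation}\label{dec}
(3\psi,c)=\sum_i(3\xi_i,a_i)\quad\mbox{in } Br(k).
\end{equation}
The group $\GEN{9\psi,3\chi}$ is noncyclic of order $27$. So $Y$ is noncyclic, $|3Y|\le27$, and $3Y=\GEN{9\psi,3\chi}$.

Let $v$ be a place of $k$ over $19$. Its residue field is $\mathbb F_{19}$, so $\psi_v$ is unramified of order $27$. Hence the right side of (\ref{dec}) is killed by $3$ over $k_v$. But $k(\gamma)/k$ is ramified at $v$, so $v(c)$ is prime to $3$, and the left side has order $9$ over $k_v$. This contradiction shows that $A$ is not a matrix algebra over a tensor product of cyclic algebras.
\end{example}

The field in Theorem~\ref{Rel} is the union of a tower of function fields, a method due to Merkurjev. We need the following fact \cite{MT}. Let $L/K$ be a finite separable extension, and let $W$ be the Weil restriction to $K$ of a Severi--Brauer variety with class $\delta\in Br(L)$. Then the kernel of $Br(K)\to Br(K(W))$ is generated by $cor_{L/K}(\delta)$.

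\begin{proof}[\bf Proof of Theorem~\ref{Rel}]
Let $k$ be $\Q$ or a finite field with more than two elements. Let $w>1$ be the number of roots of unity in $k$, and put $n=w^2$. Let $F$ be the fixed field of the cyclic permutation of the variables of $k(x_1,\dots,x_n)$, and let $\chi$ be a character of $F$ defining this cyclic extension. Over the rational function field $K_0=F(t,y_1,z_1,y_2,z_2)$ consider
$$\alpha=(\chi,t),\qquad\beta=(y_1,z_1)_w+(y_2,z_2)_w ,$$
where $(\ ,\ )_w$ is a symbol algebra of degree $w$. Let $V$ be the Severi--Brauer variety of $(\chi,t)$ over $F(t)$.

For a regular extension $K/K_0$ put $\tilde K=\bar k\otimes_kK$. This is a field containing $K_{cyc}$. Call $K$ \emph{good} if $\alpha$ has order $n$ over $\tilde K$ and $\beta$ has index $n$ over $\tilde K(V)$. The field $K_0$ is good: over $\tilde K_0$ the residue of $\alpha$ at $t$ has order $n$, and the $y_i,z_i$ are indeterminates over $\bar kF(t)(V)$. The union of a chain of good fields is good.

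\emph{Claim}: Let $K$ be good, let $L/K$ be a finite separable extension which splits $\beta$, and let $W=R_{L/K}(V_L)$. Then $K(W)$ is good, and $L\otimes_KK(W)$ splits $\alpha$.

The extension $K(W)/K$ is regular. The generic point of $W$ gives a point of $V$ over $L\otimes_KK(W)$, which proves the second assertion. Write $L\otimes_K\tilde K$ as a product of fields $L_i$. Each $L_i$ splits $\beta$, which has index $n$ over $\tilde K$. So $n$ divides $[L_i:\tilde K]$, and
$$cor_{L_i/\tilde K}(\alpha_{L_i})=[L_i:\tilde K]\,\alpha_{\tilde K}=0 .$$
Over $\tilde K$, the variety $W$ is the product of the $R_{L_i/\tilde K}(V_{L_i})$. Applying the fact above to one factor at a time, we see that $Br(\tilde K)\to Br(\tilde K(W))$ is injective. So $\alpha$ keeps its order. Over $\tilde K(V)$, the variety $W$ is a Weil restriction of a projective space, hence rational. So $\beta$ keeps its index. This proves the claim.

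Given a good field $K_j$, well-order its finite separable extensions $L$ which split $\beta$. Apply the claim successively to their base changes, taking unions at limit ordinals. We obtain a good field $K_{j+1}$, regular over $K_j$, such that $L\otimes_{K_j}K_{j+1}$ splits $\alpha$ for each such $L$. The union $K=\bigcup_{j\ge0}K_j$ is good.

An algebraic extension of $K$ which splits $\beta$ contains a finite separable one which does so, because $w$ is prime to the characteristic. For large $j$ the latter has the form $L\otimes_{K_j}K$, where $L/K_j$ splits $\beta$. It therefore splits $\alpha$.

Clearly $\beta\in PS(K)$. As $K$ contains exactly $w$ roots of unity, Theorem~\ref{Cyc} (or the exponent reduction theorem of \cite{AS3}) shows that $K_{cyc}$ splits $w\cdot PS(K)$. But $w\alpha$ has order $w>1$ over $\tilde K$. Hence $\alpha\notin PS(K)$.
\end{proof}

\begin{thebibliography}{99}

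\bibitem{AdR} E. Aljadeff and \'A. del R\'{\i}o, Every projective Schur algebra is Brauer equivalent to a radical abelian algebra, Bull. London Math. Soc. 39 (2007); arXiv:math/0607087.

\bibitem{AS1} E. Aljadeff and J. Sonn, Projective Schur division algebras are abelian crossed products, J. Algebra 163 (1994), 795--805.

\bibitem{AS2} E. Aljadeff and J. Sonn, Projective Schur algebras have abelian splitting fields, J. Algebra 175 (1995), 179--187.

\bibitem{AS3} E. Aljadeff and J. Sonn, Exponent reduction for projective Schur algebras, J. Algebra 239 (2001), 356--364.

\bibitem{ASW} E. Aljadeff, J. Sonn and A. R. Wadsworth, Projective Schur groups of Henselian fields, J. Pure Appl. Algebra 208 (2007), 833--851.

\bibitem{AT} E. Artin and J. Tate, \emph{Class Field Theory}, Benjamin, 1968.

\bibitem{BS} M. Benard and M. Schacher, The Schur subgroup II, J. Algebra 22 (1972), 378--385.

\bibitem{Bru} E. Brussel, Noncrossed products and nonabelian crossed products over $\Q(t)$ and $\Q((t))$, Amer. J. Math. 117 (1995), 377--393.

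\bibitem{DI} F. DeMeyer and E. Ingraham, \emph{Separable Algebras over Commutative Rings}, Lecture Notes in Math. 181, Springer, 1971.

\bibitem{HOR} A. Herman, G. Olteanu and \'A. del R\'{\i}o, The gap between the Schur group and the subgroup generated by cyclic cyclotomic algebras, arXiv:0710.1027.

\bibitem{LO} F. Lorenz and H. Opolka, Einfache Algebren und projektive Darstellungen \"uber Zahlk\"orpern, Math. Z. 162 (1978), 175--182.

\bibitem{MT} A. S. Merkurjev and J.-P. Tignol, The multipliers of similitudes and the Brauer group of homogeneous varieties, J. Reine Angew. Math. 461 (1995), 13--47.

\bibitem{Sch} A. Schinzel, Abelian binomials, power residues and exponential congruences, Acta Arith. 32 (1977), 245--274.

\bibitem{TW} J.-P. Tignol and A. R. Wadsworth, \emph{Value Functions on Simple Algebras, and Associated Graded Rings}, Springer, 2015.

\bibitem{Y} T. Yamada, \emph{The Schur Subgroup of the Brauer Group}, Lecture Notes in Math. 397, Springer, 1974.

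\end{thebibliography}

\end{document}
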